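\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mz}{\mathcal{M}_0}
\newcommand{\Mt}{\tilde{\mathcal{M}}_0}
\newcommand{\MR}{\mathcal{M}_0^R}
\newcommand{\MM}{\underline{\mathbb{M}}}
\newcommand{\uh}{\underline{h}}
\newcommand{\uk}{\underline{k}}
\newcommand{\norm}[1]{\Vert #1\Vert_\infty}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Representation Formula\\ for Global Viscosity Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

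\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the critical Lax-Oleinik operator of a time-periodic Tonelli Hamiltonian. S.~Charfi proved that the non-wandering set $\Omega(\T)$ is parametrized, through a generalized Peierls barrier, by the dominated maps on the generalized static classes of the Mather set. We give a short proof of this theorem.

The limit points of the action potentials $h^n$ form a compact group under the min-plus product. The identity element of this group projects onto $\Omega(\T)$, coincides with the generalized Peierls barrier, and factors through the Mather set. The representation formula follows directly from these three facts. They also identify $\Omega(\T)$ with the set of global solutions, and show that pointwise recurrence of the Mather set along a sequence of times forces uniform recurrence of $\Omega(\T)$ along the same sequence.
\end{abstract}

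\tableofcontents

\section{Introduction}

\subsection{Overview}

Throughout, $M$ is a closed connected manifold, $\pi:TM\to M$ is the projection, and spaces of continuous maps carry the uniform norm. We fix a Tonelli Hamiltonian $H:\mathbb{T}^1\times T^*M\to\R$, where $\mathbb{T}^1=\R/\mathbb{Z}$, with Ma\~n\'e critical value $\alpha_0$. The viscosity solutions of
\begin{equation}\label{HJ}
\partial_tu+H(t,x,\partial_xu)=\alpha_0
\end{equation}
evolve over one period by the Lax-Oleinik operator $\T$.

The fixed points of $\T$ are the weak-KAM solutions. They are represented by means of the Peierls barrier, as shown by A.~Fathi \cite{Fathi} in the autonomous case and by G.~Contreras, R.~Iturriaga and H.~S\'anchez-Morgado \cite{CIS} in the periodic case. However, Fathi and J.~N.~Mather \cite{FM} found that the iterates of $\T$ need not converge, so that the long-time behaviour is described by a larger set, the non-wandering set $\Omega(\T)$. P.~Bernard and J.-M.~Roquejoffre \cite{BR} proved that the Mather orbits are calibrated by these more general solutions. Building on their work, S.~Charfi \cite{Charfi} obtained a representation formula for the whole of $\Omega(\T)$.

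The proof in \cite{Charfi}, the only one we know of, has several stages. It identifies non-wandering solutions with global ones, proves that they calibrate the Mather set, and deduces a uniqueness theorem. It then establishes a first representation formula with an auxiliary barrier, and finally transfers this formula to a second barrier, defined by an infimum over chains. We avoid these stages by taking limits of the \emph{kernels} of the operators $\T^n$ instead of following individual solutions.

\subsection{Main Results}

The potentials $h^n$, the Lagrangian flow $\phi_L$, the time-zero Mather set $\Mt\subset TM$ and its projection $\Mz$ are recalled in Section \ref{SecTools}. Let $\MR$ be the projection of the set of points of $\Mt$ that are recurrent under $\phi_L^{-1}$. It is dense in $\Mz$. The following definitions are those of \cite{Charfi}.

\begin{defi}\label{DefBarrier}
For each $x\in\MR$, choose $\xi\in\Mt$ above $x$ and an increasing sequence of positive integers $p^x_n$ with $\phi_L^{-p_n^x}(\xi)\to\xi$. For $y\in M$, put $\uh(x,y)=\liminf_n h^{p^x_n}(x,y)$ and
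\[
\uk(x,y)=\inf\Big\{\sum_{i=0}^{N-1}\uh(x_i,x_{i+1})\ \Big|\ N\ge1,\ x_0=x,\ x_N=y,\ x_0,\dots,x_{N-1}\in\MR\Big\}.
\]
\begin{enumerate}
\item The \emph{generalized Peierls barrier} is the continuous extension of $\uk$ to $\Mz\times M$.
\item The \emph{generalized static classes} are the classes of the relation $\uk(x,y)+\uk(y,x)=0$ on $\Mz$. We fix a set $\MM\subset\Mz$ containing one point of each class.
\item $\dom(\MM,\uk)$ is the set of maps $\psi:\MM\to\R$ with $\psi(y)-\psi(x)\le\uk(x,y)$ for all $x,y\in\MM$.
\end{enumerate}
\end{defi}

We will check along the way that the extension exists and that the relation is an equivalence relation. Our purpose is to prove the following.

\begin{theo}[{\cite[Theorem 1.5]{Charfi}}]\label{Main}
The map
\[
\Psi:\dom(\MM,\uk)\longrightarrow\Omega(\T),\qquad \Psi(\psi)=\inf_{y\in\MM}\{\psi(y)+\uk(y,\cdot)\}
\]
is a bijection, and its inverse is the restriction $v\mapsto v_{|\MM}$.
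\end{theo}

The proof rests on a single continuous map $e:M\times M\to\R$, the only idempotent limit point of the sequence $(h^n)$ for the min-plus product $\star$ defined in \eqref{Star}. It has three properties.
\begin{itemize}
\item $\Omega(\T)$ is the set of $v$ such that $v\star e=v$ (Proposition \ref{Omega}).
\item $\uh=\uk=e$ on $\MR\times M$ (Corollary \ref{Barrier}).
\item $e(x,y)=\min_{z\in\Mz}\{e(x,z)+e(z,y)\}$ for all $x,y\in M$ (Proposition \ref{Factor}).
\end{itemize}
In particular, the infimum over chains in Definition \ref{DefBarrier} is superfluous: $\uh$ is already continuous and independent of the sequences $p^x_n$.

We deduce two further statements. The first recovers \cite[Theorem 1.2 and Proposition 1.3]{Charfi}.

\begin{cor}\label{Global}
The operator $\T$ is an isometric bijection of $\Omega(\T)$. A continuous map $v$ is the value at time $0$ of a global viscosity solution of \eqref{HJ} if and only if $v\in\Omega(\T)$. This solution is then unique and bounded.
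\end{cor}

The second strengthens \cite[Corollary 1.9]{Charfi}, where $\phi_L^{-p_n}$ is assumed to converge uniformly on $\Mt$.

\begin{cor}\label{Recurrence}
Let $(p_n)$ be an increasing sequence of positive integers such that $\phi_L^{-p_n}(\xi)\to\xi$ for every $\xi$ in a dense subset of $\Mt$. Then $h^{p_n}\to e$, and $\T^{p_n}v\to v$ uniformly with respect to $v\in\Omega(\T)$.
\end{cor}

Several ingredients are borrowed. That the limit points of the powers of an element of a compact semigroup form a group goes back to K.~Numakura \cite{Numakura} and R.~J.~Koch \cite{Koch}. Projecting with the identity of this group is the idea of the Jacobs--de Leeuw--Glicksberg decomposition of linear operators \cite{dLG}. On the min-plus side, iterates of operators with a continuous kernel were studied by R.~D.~Nussbaum \cite{Nussbaum}, and the cyclicity and turnpike theorems for matrices (see \cite{AGW}) are discrete counterparts of Propositions \ref{Group} and \ref{Factor}. Idempotent kernels and operators attached to the \emph{fixed} points of $\T$ appear in \cite{BB,BG}. Lemma \ref{Classical} consists of standard arguments from Mather's theory, versions of which are also used in \cite{Charfi}. The contribution of this note is to identify Charfi's barrier with $e$ and to derive his theorem from the factorization of $e$.

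\subsection{Structure of the Article}

Section \ref{SecTools} states the classical facts that we quote and draws three consequences from them. Section \ref{SecGroup} constructs $e$ and describes $\Omega(\T)$. Section \ref{SecRep} relates $e$ to the Mather set and proves Theorem \ref{Main}. The two corollaries are proved in Section \ref{SecApp}. No result of \cite{Charfi} or \cite{BR} is used.

\section{Preliminary Tools}\label{SecTools}

\subsection{The Lax-Oleinik Operator and the Mather Set}

The Tonelli hypotheses are that $H$ is $C^2$, that it is superlinear with positive definite Hessian in each fibre, and that its flow is complete. Let $L$ be the dual Lagrangian and $\phi_L^t$ its Euler-Lagrange flow from time $0$ to time $t$. We write $f=\phi_L^1$, so that $\phi_L^n=f^n$ for $n\in\mathbb{Z}$.

By definition, $-\alpha_0$ is the infimum of $\int L\,d\mu$ over the compactly supported invariant probability measures on $\mathbb{T}^1\times TM$. An invariant probability measure with $\int L\,d\mu=-\alpha_0$ is \emph{minimizing}. The Mather set is the union of the supports of these measures, and $\Mt$ is its slice at time $0$. For $s<t$, set
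\[
h^{s,t}(x,y)=\inf_\gamma\int_s^t\big(L(\tau,\gamma,\dot\gamma)+\alpha_0\big)\,d\tau,
\qquad
\T^{s,t}u(y)=\inf_{x\in M}\{u(x)+h^{s,t}(x,y)\},
\]
where $\gamma$ runs over the absolutely continuous curves with $\gamma(s)=x$ and $\gamma(t)=y$. Put $h^n=h^{0,n}$ and $\T=\T^{0,1}$.

A \emph{global viscosity solution} is a continuous $u:\R\times M\to\R$ with $u(t,\cdot)=\T^{s,t}u(s,\cdot)$ for all $s<t$. A map $v\in\mathcal{C}(M,\R)$ belongs to $\Omega(\T)$ if each of its neighbourhoods $U$ meets $\T^n(U)$ for infinitely many $n\ge 1$.

The following foundational facts are all that we quote.

\begin{theo}[Tonelli, Mather; see \cite{Mather,Bernard}]\label{Quoted}
\leavevmode
\begin{enumerate}
\item The potential $h^{s,t}(x,y)$ is continuous in $(s,t,x,y)$ for $s<t$. The infimum defining it is attained, and the minimizing curves follow the Euler-Lagrange flow.
\item The velocities of the minimizing curves defined on intervals of length at least $1$ lie in a fixed compact set $K\subset TM$.
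\item The value $\alpha_0$ is finite, and $\Mt$ is non-empty, compact and $f$-invariant.
\end{enumerate}
\end{theo}

No closure is needed in the definition of the Mather set, since countable convex combinations of minimizing measures are minimizing. The density of $\MR$ in $\Mz$ is Poincar\'e's recurrence theorem.

We work at integer times. Let
\[
\ell_n(\xi)=\int_0^n\big(L(t,\phi_L^t(\xi))+\alpha_0\big)\,dt,\qquad \ell=\ell_1,\qquad\text{so that}\quad \ell_n=\sum_{i=0}^{n-1}\ell\circ f^i .
\]
The flow on $\mathbb{T}^1\times TM$ is the suspension of $f$, so its invariant probability measures $\mu$ correspond to the $f$-invariant ones $\nu$ on $TM$, with $\int(L+\alpha_0)\,d\mu=\int\ell\,d\nu$. Thus $\int\ell\,d\nu\ge0$ for every compactly supported $f$-invariant $\nu$, and $\Mt$ is the union of the supports of those for which equality holds. We call these minimizing as well.

We always have $h^n(\pi\xi,\pi f^n\xi)\le\ell_n(\xi)$, and we say that $\xi$ is \emph{$n$-minimizing} when equality holds. By Theorem \ref{Quoted}, any two points of $M$ are of the form $\pi\xi$ and $\pi f^n\xi$ for such a $\xi$, and then $\xi,f\xi,\dots,f^n\xi\in K$. Pieces of minimizing curves are minimizing.

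\subsection{The Potentials as Min-Plus Powers}

For $a,b\in\mathcal{C}(M\times M,\R)$ and $u\in\mathcal{C}(M,\R)$, define
\begin{equation}\label{Star}
(u\star b)(y)=\min_{z\in M}\{u(z)+b(z,y)\},\qquad (a\star b)(x,\cdot)=a(x,\cdot)\star b .
\end{equation}
These products are associative and $1$-Lipschitz in each factor. Concatenation of curves and periodicity give
\[
h^{m+n}=h^m\star h^n,\qquad \T^nu=u\star h^n .
\]

\begin{lem}\label{Classical}
\leavevmode
\begin{enumerate}
\item The sequence $(h^n)_{n\ge1}$ is relatively compact in $\mathcal{C}(M\times M,\R)$.
\item Let $\xi_j$ be $n_j$-minimizing, with $n_j\to\infty$. After extraction, there are integers $0\le i_j<n_j$ such that $f^{i_j}\xi_j$ converges to a point of $\Mt$.
\item If $\xi\in\Mt$, $x=\pi\xi$ and $f^{-p_n}\xi\to\xi$ with $p_n\ge1$, then $h^{p_n}(x,x)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi_j$ as in point 2, the measures $\nu_j=\frac1{n_j}\sum_{i=0}^{n_j-1}\delta_{f^i\xi_j}$ are carried by $K$. After extraction they converge weakly to an $f$-invariant probability measure $\nu$, and
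\begin{equation}\label{KB}
0\le\int\ell\,d\nu=\lim_j\frac{1}{n_j}h^{n_j}(\pi\xi_j,\pi f^{n_j}\xi_j).
\end{equation}

\emph{1.} Since $h^{n+1}=h^1\star h^n=h^n\star h^1$, each $h^n$ inherits the modulus of continuity of $h^1$ in each variable, and its oscillation is at most $2\osc h^1$. By the Arzel\`a-Ascoli theorem, it suffices to show that $\min h^n\le0\le\max h^n$. For the first inequality, integrate $\min h^n\le\ell_n$ against a minimizing measure. For the second, apply \eqref{KB} with $n_j=jn$ and use $h^{jn}\le j\max h^n$.

\emph{2.} By point 1 the limit in \eqref{KB} is zero, so $\nu$ is minimizing. Pick a point of its support. It lies in $\Mt$, and each of its neighbourhoods has positive $\nu_j$-measure for all large $j$.

\emph{3.} The map $w=\inf_{n\ge1}h^n(x,\cdot)$ is finite and continuous by point 1, and $w(z)-w(y)\le h^m(y,z)$ for all $y,z$ and $m\ge1$. Hence the continuous map $\ell+w\circ\pi-w\circ\pi\circ f$ is non-negative. Its integral against every minimizing measure is zero, so it vanishes on $\Mt$. Put $x_n=\pi f^{-p_n}\xi$. Summing along the orbit gives
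\[
w(x)-w(x_n)\le h^{p_n}(x_n,x)\le\ell_{p_n}(f^{-p_n}\xi)=w(x)-w(x_n).
\]
Since $x_n\to x$, we get $h^{p_n}(x_n,x)\to0$, and equicontinuity concludes the proof.
\end{proof}

\section{The Limit Group and the Non-Wandering Set $\Omega(\T)$}\label{SecGroup}

Let $G$ be the set of uniform limits of the sequences $h^{n_j}$ with $n_j\to\infty$. By Lemma \ref{Classical}, it is non-empty and compact.

\begin{prop}\label{Group}
$(G,\star)$ is an abelian group.
\end{prop}

\begin{proof}
By continuity of the product, $G$ is a commutative semigroup. Given $a=\lim h^{m_j}$ and $b=\lim h^{n_j}$ in $G$, thin out $(n_j)$ so that $n_j-m_j\to\infty$. Any limit point $c$ of $h^{n_j-m_j}$ lies in $G$ and satisfies $a\star c=b$. A non-empty commutative semigroup in which all such equations can be solved is a group.
\end{proof}

Let $e$ be the identity of $G$, and fix integers $q_j\to\infty$ with $h^{q_j}\to e$. The equality $e\star e=e$ contains the triangular inequality
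\begin{equation}\label{Triangle}
e(x,y)\le e(x,z)+e(z,y)\qquad(x,y,z\in M).
\end{equation}

\begin{prop}\label{Omega}
$\Omega(\T)=\{v\in\mathcal{C}(M,\R)\mid v\star e=v\}$.
\end{prop}

\begin{proof}
If $v\star e=v$, then $\T^{q_j}v\to v$, so $v\in\Omega(\T)$. Conversely, if $v\in\Omega(\T)$, there are $v_j\to v$ and $n_j\to\infty$ with $v_j\star h^{n_j}\to v$. A limit point $g\in G$ of $h^{n_j}$ satisfies $v=v\star g$. Hence $v\star e=v\star g\star e=v\star g=v$.
\end{proof}

\section{The Representation Formula}\label{SecRep}

\subsection{Identification of the Generalized Peierls Barrier}

\begin{lem}\label{Row}
If $g\in G$ and $g(x,x)=0$, then $g(x,\cdot)=e(x,\cdot)$.
\end{lem}

\begin{proof}
Let $g^m$ denote the $m$-th power of $g$ in $G$. Then
\[
g^{m+1}(x,\cdot)\le g(x,x)+g^m(x,\cdot)=g^m(x,\cdot),
\]
so the sequence $g^m(x,\cdot)$ is monotone. Let $b\in G$ be a limit point of $(g^m)$. Then $b\star g$ is another one, and monotonicity forces $(b\star g)(x,\cdot)=b(x,\cdot)$. Multiplying on the right by $b^{-1}$ gives the result.
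\end{proof}

\begin{cor}\label{Barrier}
We have $\uh=\uk=e$ on $\MR\times M$, and $e(x,x)=0$ for all $x\in\Mz$.
\end{cor}

\begin{proof}
Let $x\in\MR$. By point 3 of Lemma \ref{Classical}, every limit point $g$ of $h^{p^x_n}$ vanishes at $(x,x)$, so that $g(x,\cdot)=e(x,\cdot)$. Hence $h^{p_n^x}(x,\cdot)\to e(x,\cdot)$ and $e(x,x)=0$. The latter equality extends to $\Mz$ by density. Finally, since $\uh=e$, inequality \eqref{Triangle} shows that the infimum defining $\uk$ is attained for $N=1$.
\end{proof}

Thus the continuous extension of $\uk$ exists and is the restriction of $e$ to $\Mz\times M$. By \eqref{Triangle}, $e(x,y)+e(y,x)$ is a pseudometric on $\Mz$, so the generalized static classes are well defined.

\subsection{Factorization through the Mather Set}

A long minimizing curve passes close to the Mather set. By invariance, it then stays close for a long time, and we cut it at a moment when the potential is close to $e$.

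\begin{prop}\label{Factor}
For all $x,y\in M$, there is $z\in\Mz$ such that $e(x,y)=e(x,z)+e(z,y)$.
\end{prop}

\begin{proof}
We have $h^{3q_j}\to e\star e\star e=e$. Choose a $3q_j$-minimizing $\xi_j$ with $\pi\xi_j=x$ and $\pi f^{3q_j}\xi_j=y$, and apply point 2 of Lemma \ref{Classical} to the middle third of its orbit. After extraction, we obtain integers $n_j\in[q_j,2q_j]$ such that
\[
f^{n_j}\xi_j\to\xi\in\Mt\qquad\text{and}\qquad h^{n_j}\to g\in G .
\]
Fix an integer $r\ge1$. For large $j$, cutting the minimizing curve at time $n_j+r$ gives
\[
h^{3q_j}(x,y)=h^{n_j+r}(x,\pi f^{n_j+r}\xi_j)+h^{3q_j-n_j-r}(\pi f^{n_j+r}\xi_j,y).
\]
Put $z_r=\pi f^r\xi\in\Mz$, and let $b_r\in G$ be a limit point of $h^{3q_j-n_j-r}$ as $j\to\infty$. In the limit,
\[
e(x,y)=(g\star h^r)(x,z_r)+b_r(z_r,y)\qquad\text{and}\qquad (g\star h^r)\star b_r=e .
\]
Now let $r\to\infty$ along a sequence for which $h^r\to g^{-1}$, $b_r\to b\in G$ and $z_r\to z\in\Mz$. Then $g\star h^r\to e$. The second equality gives $b=e$, and the first becomes $e(x,y)=e(x,z)+e(z,y)$.
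\end{proof}

\subsection{Proof of the Formula}

\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{Barrier}, we may replace $\uk$ by $e$ throughout.

\emph{From dominated maps to solutions.} Let $\psi\in\dom(\MM,e)$. It is bounded because $e$ is. Since $e$ is uniformly continuous, $v=\Psi(\psi)$ is finite and continuous. Exchanging two infima, we find
\[
v\star e=\inf_{y\in\MM}\{\psi(y)+(e\star e)(y,\cdot)\}=v,
\]
so $v\in\Omega(\T)$ by Proposition \ref{Omega}. For $x\in\MM$, domination gives $v(x)\ge\psi(x)$, and the choice $y=x$ gives $v(x)\le\psi(x)$. Hence $v_{|\MM}=\psi$.

\emph{From solutions to dominated maps.} Let $v\in\Omega(\T)$. The equality $v=v\star e$ implies $v(x)\le v(y)+e(y,x)$ for all $x,y\in M$. Therefore $v_{|\MM}$ is dominated, and $v\le\Psi(v_{|\MM})$.

For the opposite inequality, fix $x\in M$ and choose $x'\in M$ with $v(x)=v(x')+e(x',x)$. Proposition \ref{Factor} provides $z\in\Mz$ with $e(x',x)=e(x',z)+e(z,x)$. Let $y\in\MM$ represent the class of $z$, so that $e(z,y)+e(y,z)=0$. By \eqref{Triangle},
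\begin{align*}
v(y)+e(y,x)&\le v(x')+e(x',y)+e(y,x)\\
&\le v(x')+e(x',z)+e(z,y)+e(y,z)+e(z,x)=v(x).
\end{align*}
Thus $\Psi(v_{|\MM})=v$, and the infimum is attained at $y$.
\end{proof}

\section{Applications}\label{SecApp}

\subsection{Global Viscosity Solutions}

\begin{proof}[Proof of Corollary \ref{Global}]
By Proposition \ref{Omega}, the group $G$ acts on $\Omega(\T)$ by $v\mapsto v\star g$. These maps and their inverses are $1$-Lipschitz, so they are isometries. On $\Omega(\T)$, the operator $\T$ is the action of $\theta=e\star h^1\in G$, which proves the first assertion.

For $v\in\Omega(\T)$, the map $u(t,\cdot)=\T^{n,t}(v\star\theta^n)$ does not depend on the integer $n<t$, and it is a global solution with $u(0,\cdot)=v$. Choosing $n$ with $1\le t-n<2$ shows that it is bounded, because $G$ is compact and $h^{0,\tau}$ is uniformly bounded for $\tau\in[1,2]$.

Conversely, let $u$ be a global solution and $v=u(0,\cdot)$. Since $v=u(-q_j,\cdot)\star h^{q_j}$, we have
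\[
\norm{v\star e-v}\le\norm{h^{q_j}\star e-h^{q_j}}\longrightarrow0,
\]
so $v\in\Omega(\T)$. By periodicity, $u(n,\cdot)\in\Omega(\T)$ for every $n\in\mathbb{Z}$. As $\T$ is injective on this set, $v$ determines $u$.
\end{proof}

\subsection{Recurrent Mather Sets}

\begin{proof}[Proof of Corollary \ref{Recurrence}]
Let $g$ be a limit point of $h^{p_n}$. By Lemmas \ref{Classical} and \ref{Row}, $g(z,\cdot)=e(z,\cdot)$ for $z$ in a dense subset of $\Mz$, and hence for all $z\in\Mz$. By \eqref{Triangle} and Proposition \ref{Factor}, for every $x\in M$,
\[
e(x,\cdot)=\min_{z\in\Mz}\{e(x,z)+e(z,\cdot)\}.
\]
Multiplying on the right by $g$, we obtain
\[
g(x,\cdot)=\min_{z\in\Mz}\{e(x,z)+g(z,\cdot)\}=e(x,\cdot).
\]
Thus $h^{p_n}\to e$. For $v\in\Omega(\T)$, we conclude with
\[
\norm{\T^{p_n}v-v}=\norm{v\star h^{p_n}-v\star e}\le\norm{h^{p_n}-e}. \qedhere
\]
\end{proof}

In particular, if $f^N$ is the identity on $\Mt$, the choice $p_n=nN$ gives $e\star h^N=e$. Every element of $\Omega(\T)$ is then $N$-periodic, as in \cite[Corollary 1.8]{Charfi}.

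\end{document}
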